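\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}
\title{Global solutions of the Neumann and Robin problems for the coupled derivative nonlinear Schr\"odinger equations on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We prove that the $N$-component equation $iu_t+u_{xx}=i(|u|^2u)_x$ on $x>0$ has a unique global solution for initial data and Neumann or Robin data of any size. More generally, this holds for the boundary condition $u_x=\sigma|u|^2u+Qu+h(t)$ whenever $\im\sigma<3/4$, and it fails at $\sigma=3i/4$. The a priori estimate comes from a logarithmic form of the global relation. The solution is represented by a uniquely solvable Riemann-Hilbert problem, with no assumption on its existence or on the zeros of the spectral functions.

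\section{Introduction}

The inverse scattering method was extended to the derivative nonlinear Schr\"odinger (DNLS) equation by Kaup and Newell \cite{KN}, and to its two-component version by Morris and Dodd \cite{MD}. Global existence for large data came much later, because the equation is mass critical and its energy is not coercive. For the scalar equation on the line it was proved in weighted spaces in \cite{JLPS}, in $H^{1/2}$ by Bahouri and Perelman \cite{BP}, and in $L^2$ in \cite{HKV,HKNV}. The circle is treated in \cite{BP2}. These proofs rest on spectral quantities that are conserved in time, and a boundary destroys this conservation.

For initial-boundary value (IBV) problems one has the unified transform of Fokas \cite{F}. Lenells applied it to the scalar DNLS equation \cite{L1,L2} and extended it to $3\times3$ Lax pairs \cite{L3}. Coupled DNLS equations were then studied by Liu and Geng \cite{LG} and by Hu, Xia and Zhang \cite{HXZ}. The main theorem of \cite{HXZ} represents a two-component solution by a Riemann-Hilbert problem. It assumes that the solution exists, that both its Dirichlet and Neumann values are given, and that four spectral functions have finitely many zeros, all simple and off the contour. The existence theorem in \cite{L1} is also conditional: it starts from Dirichlet and Neumann values that already satisfy the global relation.

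Existence is a real difficulty. For the scalar equation $iu_t+u_{xx}=i(|u|^2u)_x$ on $x>0$, Erdo\u gan, G\"urel and Tzirakis \cite{EGT} proved global well-posedness for small initial and Dirichlet data. Wu \cite{W} showed that large solutions with zero Dirichlet data can blow up. Phan Van Tin \cite{T}, assuming local existence, obtained blow-up for the condition $u_x=\frac{3i}4|u|^2u+cu$, $c>0$.

We study the equations
\begin{equation}\label{eq}
iu_t+u_{xx}+i\gamma(|u|^2u)_x=0,\qquad u(x,t)\in\mathbb C^N,\quad x>0,
\end{equation}
with the data
\begin{equation}\label{bc}
\begin{gathered}
u(x,0)=u_0(x),\qquad u_x(0,t)=B(t,u(0,t)),\\
B(t,g)=\sigma|g|^2g+Qg+h(t).
\end{gathered}
\end{equation}
Here $\sigma\in\mathbb C$, $Q$ is any complex $N\times N$ matrix, and $h\in C^\infty([0,\infty);\mathbb C^N)$. The Robin problem is $\sigma=0$, and the Neumann problem is $\sigma=0$, $Q=0$. By scaling we take $\gamma=\pm1$. On a half-line the two signs give different problems.

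Our main result, Theorem \ref{global}, concerns $\gamma=-1$, the sign for which the Dirichlet problem blows up. It states that every solution is global if $\im\sigma<3/4$, and that the endpoint cannot be included. To our knowledge this is new even for $N=1$ with $u_x(0,t)=0$. Theorem \ref{RH} then gives a Riemann-Hilbert representation that needs none of the three assumptions of \cite{HXZ}. For $\gamma=1$, the value fixed in \cite{HXZ}, the representation holds throughout the lifespan, while global existence is obtained only backward in time or on $x<0$.

Section 2 derives the key inequality from the Lax pair. Section 3 proves local and global existence, and Section 4 gives the Riemann-Hilbert problem.

\section{The spectral analysis}

We write $u^*$ for the conjugate transpose, $\|\cdot\|$ for the $L^2(0,\infty)$ norm, and $\mathcal S$ for the Schwartz space on $[0,\infty)$. Unless stated otherwise, a solution is a smooth function of $t$ with values in $\mathcal S$. No boundary condition is used in this section. Put
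\[
f=iu_x-\gamma|u|^2u,\qquad z=2i\lambda^2,\qquad \zeta=\tfrac i2\gamma z,
\]
so that \eqref{eq} reads $u_t=f_x$. We use the Lax pair $\psi_x=U\psi$, $\psi_t=V\psi$, with
\begin{equation}\label{lax}
U=\begin{pmatrix}0&\gamma\lambda u^*\\ \lambda u&zI\end{pmatrix},\qquad
V=\begin{pmatrix}-i\zeta|u|^2&\gamma\lambda(izu^*+f^*)\\ \lambda(izu+f)&iz^2I+i\zeta uu^*\end{pmatrix}.
\end{equation}
The diagonal blocks of $U_t-V_x+[U,V]$ vanish identically. The other two are $\gamma\lambda(u_t-f_x)^*$ and $\lambda(u_t-f_x)$. We also record the mass identity
\begin{equation}\label{mass}
\frac d{dt}\|u\|^2=\Big(2\im(u^*u_x)+\frac32\gamma|u|^4\Big)\Big|_{x=0}.
\end{equation}

\subsection{The closed one-form}

For $\re z\ge0$, define $\alpha(x,t,z)\in\mathbb C$ and $\beta(x,t,z)\in\mathbb C^N$ by the Volterra equations
\[
\alpha=1-\zeta\int_x^\infty u^*\beta\,dy,\qquad
\beta=\int_x^\infty e^{-z(y-x)}u\alpha\,dy.
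\]
The pair $(\alpha,\beta)$ is continuous in $(x,t,z)$, smooth in $(x,t)$, and never zero. It tends to $(1,0)$ as $x\to\infty$, locally uniformly in $(t,z)$. The column $\psi=(\alpha,-\lambda\beta)$ solves $\psi_x=U\psi$. So does $\psi_t-V\psi$, which tends to zero at infinity and therefore vanishes.

Where $\alpha\ne0$, set
\[
r=\beta/\alpha,\qquad q=u-zr.
\]
The Lax pair becomes
\begin{align}
r_x&=-q-\zeta(u^*r)r,\label{rx}\\
r_t&=-izq-f+i\zeta(u^*r)u-\zeta(f^*r-iu^*q)r,\label{rt}\\
d\log\alpha&=\zeta\omega,\qquad \omega=u^*r\,dx+(f^*r-iu^*q)\,dt.\label{form}
\end{align}
Expanding the closed form $\omega$ at $z=\infty$ gives the usual conservation laws. We need only their structure. Assign the weight $2k+1$ to the components of $\partial_x^ku$ and $\partial_x^k\bar u$.

\begin{lem}\label{laws}
For $n=3,4$ there are real differential polynomials $e_n$, $j_n$, of weights $2n+2$ and $2n+4$, such that $\partial_te_n+\partial_xj_n=0$. The $e_n$ contain derivatives of order at most two, and the $j_n$ of order at most three. Up to terms of degree at least four,
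\[
e_3=\im(u_x^*u_{xx}),\qquad j_3=|u_{xx}|^2-\re(u_x^*u_{xxx}),\qquad e_4=|u_{xx}|^2.
\]
\end{lem}

Proof: Equation \eqref{rx} has the formal solution $r=\sum_{n\ge0}r_nz^{-n-1}$, where
\[
r_0=u,\qquad r_{n+1}=\partial_xr_n+\frac{i\gamma}2\sum_{k+l=n}(u^*r_k)r_l.
\]
Thus $r_n$ has weight $2n+1$ and linear part $\partial_x^nu$. Let $\delta$ be the difference of the two sides of \eqref{rt}. The zero curvature equation gives $\delta_x=(z-\zeta u^*r-\zeta ru^*)\delta$. Comparing highest powers of $z$ shows that $\delta=0$. Hence $\omega$ is formally closed, that is,
\[
(u^*r_n)_t=(f^*r_n+iu^*r_{n+1})_x.
\]
Take the densities $-\im(u^*r_3)$ and $\re(u^*r_4)$. Their terms of degree at least four contain at most three derivatives in total. Adding total $x$-derivatives brings them to the stated form $e_3$, $e_4$. Since $\partial_xj_n=-\partial_te_n$ has order at most four, $j_n$ has order at most three. The quadratic part of $j_3$ is computed from $u_t=iu_{xx}$. \done

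\subsection{Symmetry}

For the rest of this section let $\gamma=-1$, so that $\zeta=-iz/2$.

\begin{lem}\label{edge}
$|\alpha(x,t,-i)|\ge1$ for all $(x,t)$.
\end{lem}

Proof: We have $\alpha_x=\zeta u^*\beta$ and $\beta_x=z\beta-u\alpha$. For imaginary $z$ the number $\zeta$ is real, so $|\alpha|^2+\zeta|\beta|^2$ is independent of $x$ and equals $1$. At $z=-i$ we have $\zeta=-1/2$. \done

\subsection{The eigenfunction on the boundary}

Let $\Gamma$ be the boundary of the half-strip $\{x>0,\ t_0<t<t_1\}$, and let
\[
\mathcal A=\{e^{-i\vartheta}:\pi/4\le\vartheta\le\pi/2\},\qquad z_*=e^{-i\pi/4}.
\]
Write $[\varphi]=\sup_{y\ge0}\int_y^{y+1}|\varphi|\,dx$, and suppose that
\begin{equation}\label{small}
[u(t_0)]+[u(t_1)]+\|u(0,\cdot)\|_{L^4(t_0,t_1)}+\|f(0,\cdot)\|_{L^{4/3}(t_0,t_1)}\le\ep\le\tfrac1{200}.
\end{equation}
This condition involves only $\Gamma$, and it does not restrict the mass.

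\begin{lem}\label{arc}
Under \eqref{small}, $\alpha\ne0$ on $\Gamma\times\mathcal A$. At $z=z_*$ we have $|r|\le2$ on $\Gamma$ and, with an absolute constant $C$,
\begin{equation}\label{rbound}
\sup_\Gamma|r|+\|r(0,\cdot)\|_{L^4(t_0,t_1)}\le C\ep,\qquad
\|r(t_k)\|\le C\|u(t_k)\|,\quad k=0,1.
\end{equation}
\end{lem}

Proof: Lemma \ref{edge} covers $z=-i$. Let $z=\eta-i\xi\in\mathcal A$ with $\eta>0$, and note that $\xi\ge2^{-1/2}$. Put $d=1+\zeta|r|^2$ and $d_0=\re d=1-\xi|r|^2/2$. From \eqref{rx} and \eqref{rt},
\begin{align*}
(|r|^2)_x&=2\eta|r|^2-2\re(d\,u^*r),\\
(|r|^2)_t&=\eta\big(4\xi|r|^2-4\im(u^*r)+|u^*r|^2+|u|^2|r|^2\big)-2\re\big(d\,(izu^*r+f^*r)\big).
\end{align*}
Where $d_0>0$, define $Y=\eta|r|^2/d_0$ and $W=\eta|r|/d_0$. Then
\[
\eta/d_0=\eta+\xi Y/2,\qquad W^2=Y(\eta+\xi Y/2),\qquad |d|\le d_0(1+Y/2).
\]
So $Y\le1$ implies, uniformly in $\eta$,
\[
\eta/d_0\le\tfrac32,\qquad |d|\le\tfrac32d_0,\qquad \tfrac13Y^2\le W^2\le\tfrac32Y.
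\]

Cover $\Gamma$ by two paths. The first runs from $(\infty,t_0)$ to $(0,t_0)$. The second runs from $(\infty,t_1)$ to $(0,t_1)$ and then down to $(0,t_0)$. Let a prime denote the derivative in arc length $\ell$ along either path. Since $Y'=\eta(|r|^2)'/d_0^2$, we get, as long as $Y\le1$,
\begin{equation}\label{Y}
Y'\le-2W^2+pW,\qquad
p=\begin{cases}3|u|&\text{on the horizontal sides},\\ 9|u|+3|f|&\text{on the vertical side}.\end{cases}
\end{equation}
By \eqref{small} and H\"older's inequality, $\int_Jp\le9\ep(1+|J|)$ for every subarc $J$.

At the start of each path, $Y$ tends to $0$. While $Y\le1$, $d_0$ stays away from zero and $r$ is bounded. So $\alpha$ cannot reach zero, because $(\alpha,\beta)\ne0$. If $Y$ reached $1$, there would be a subarc $J$ on which it goes from $1/2$ to $1$ and stays between these values. Integrating $Y'\le-\frac23Y^2+2p$ over $J$ would give
\[
\tfrac12\le-\tfrac16|J|+18\ep(1+|J|),
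\]
which is false. Hence $Y<1$ and $\alpha\ne0$ on $\Gamma$.

At $z_*$ we have $|r|^2\le\sqrt2\,Y$, and \eqref{Y} gives $Y'\le-\sqrt2\,Y+2p\sqrt Y$. Therefore
\[
|r(\ell)|\le2\int_{-\infty}^\ell e^{-(\ell-\ell')/\sqrt2}\,p(\ell')\,d\ell'.
\]
This yields the supremum bound. The other two bounds follow from Young's inequality, since on the vertical side the horizontal part of the integral is at most $C\ep e^{-(t_1-t)/\sqrt2}$. \done

\subsection{The global relation}

The function $\alpha(\cdot,\cdot,z_*)$ may vanish inside the half-strip, so $\int_\Gamma\omega=0$ does not follow from Stokes' theorem. We obtain it by moving $z$ along $\mathcal A$.

\begin{prop}\label{key}
Assume \eqref{small} and $\|u(t_0)\|^2,\|u(t_1)\|^2\le m$. Then, at $z=z_*$,
\begin{equation}\label{GR}
\int_0^\infty u^*r\,dx\,\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}(iu^*q-f^*r)\big|_{x=0}\,dt.
\end{equation}
Moreover, with $C$ depending only on $m$,
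\begin{equation}\label{height}
\big\|(|u(t_1)|-2)_+\big\|\le C\big(\|u_x(t_0)\|+\ep\big).
\end{equation}
\end{prop}

Proof: By Lemma \ref{arc}, for $z\in\mathcal A$ the restriction $\alpha|_\Gamma$ is a loop in $\mathbb C\setminus\{0\}$ based at $1$. It depends continuously on $z$, so its winding number $\frac\zeta{2\pi i}\int_\Gamma\omega$ is constant on $\mathcal A$. At $z=-i$ this number is zero, because by Lemma \ref{edge} $\alpha$ has no zero in the whole half-strip. This proves \eqref{GR}.

Now let $z=z_*$, so that $z^2=-i$, $\bar z=iz$ and $\eta=\re z=2^{-1/2}$. For $t=t_0,t_1$ define
\[
H(t)=\eta\|u\|^2-\re\Big(z^2\int_0^\infty u^*r\,dx\Big)=\int_0^\infty\re(zu^*q)\,dx.
\]
We have $\re(zu^*q)=\eta|q|^2+\re(r^*q)$. Thus \eqref{rx} and \eqref{rbound} give
\begin{equation}\label{H1}
H=\eta\|q\|^2+\tfrac12|r(0,t)|^2-\int_0^\infty|r|^2\re(\zeta u^*r)\,dx=\eta\|q\|^2+O(\ep^2).
\end{equation}

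The right side of \eqref{mass} is $O(|u||f|+|u|^4)$, so the mass changes by $O(\ep^2)$. Also $\int_{t_0}^{t_1}|f||r|\,dt=O(\ep^2)$ at $x=0$. Hence \eqref{GR} implies
\[
H(t_1)-H(t_0)=-\int_{t_0}^{t_1}\re(u^*q)\big|_{x=0}\,dt+O(\ep^2).
\]
By \eqref{rt},
\begin{align*}
\re(u^*q)&=|q|^2+\re(iz\,r^*q)\\
&=|q|^2-\tfrac12(|r|^2)_t+O\big(|f||r|+|u|^2|r|^2+|u||r|^3\big).
\end{align*}
The term $|q|^2$ has the favourable sign. The others integrate to $O(\ep^2)$ by \eqref{small} and \eqref{rbound}. Together with \eqref{H1}, this shows
\[
\|q(t_1)\|^2\le\|q(t_0)\|^2+C\ep^2.
\]

Finally, $q_x=zq+u_x+z\zeta(u^*r)r$. Solving this from $x=\infty$ and using Young's inequality, we find $\|q(t_0)\|\le\sqrt2\|u_x(t_0)\|+C\ep^2$. Since $|u|\le|q|+2$ at time $t_1$, \eqref{height} follows. \done

\section{The existence of solutions}

\subsection{The local solution}

In this subsection $\gamma=\pm1$. Call a function \emph{flat} if it vanishes to infinite order at $t=0$. Call $u_0\in\mathcal S$ \emph{compatible} if some $a\in C^\infty([0,\infty);\mathcal S)$ with $a|_{t=0}=u_0$ satisfies \eqref{eq} and the boundary condition up to flat errors. This is necessary for a smooth solution. By Borel's lemma it is equivalent to the usual corner conditions, the $n$-th of which prescribes $\partial_x^{2n+1}u_0(0)$ in terms of lower derivatives.

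We begin with a boundary form of Kato's local smoothing estimate.

\begin{lem}\label{linear}
Let $A(x,t)$ be a symmetric operator on $\mathbb C^N=\mathbb R^{2N}$ with $|A|+|A_x|\le K$. Let $w\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$ solve
\[
w_t=iw_{xx}+Aw_x+F,\qquad w_x(0,t)=b(t),
\]
and write $w^0(t)=w(0,t)$. For each $\delta>0$ there is $C=C(K,\delta)$ such that
\begin{equation}\label{lin}
\|w(t)\|^2+\int_0^t|w^0|^2\le3\|w(\cdot,0)\|^2+\delta\int_0^t|b|^2+C\int_0^t\big(\|w\|^2+\|F\|^2\big).
\end{equation}
If $A$ is smooth with bounded derivatives, and $F\in C^\infty_tH^\infty$ and $b\in C^\infty$ are flat, then a flat solution $w\in C^\infty_tH^\infty$ exists.
\end{lem}

Proof: Integration by parts gives
\[
\tfrac d{dt}\|w\|^2\le2|w^0||b|+K|w^0|^2+K\|w\|^2+2\|w\|\|F\|.
\]
For $k\ge1$ let $\mathcal Rw(x)=\int_x^\infty e^{-k(y-x)}w(y)\,dy$ and $Z=\im\int w^*\mathcal Rw\,dx$. Then $|Z|\le\|w\|^2/k$. The term $iw_{xx}$ contributes $|w^0|^2+\re\big((b-kw^0)^*\mathcal Rw|_{x=0}\big)$ to $Z'$. Both $\mathcal R$ and $\mathcal R^*$ map $L^2$ to $H^1$, and
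\[
\Big|\int\varphi^*Aw_x\,dx\Big|\le C(\|w\|+|w^0|)\|\varphi\|_{H^1}.
\]
Therefore
\[
Z'\ge|w^0|^2-C(K,k)\|w\|\big(\|w\|+|w^0|+|b|+\|F\|\big).
\]
Choose $k/2=K+4/\delta+1$. The quantity $\|w\|^2-kZ/2$ lies between $\frac12\|w\|^2$ and $\frac32\|w\|^2$. Its derivative is at most $-\frac12|w^0|^2+\frac\delta2|b|^2+C(\|w\|^2+\|F\|^2)$. This proves \eqref{lin}.

For existence, subtract $xe^{-x}b(t)$ to reduce to $b=0$. Let $\Pi$ be the spectral projection of the Neumann operator $-\partial_x^2$ onto $[0,L]$. In its range, $w_t=iw_{xx}+\Pi(Aw_x+F)$ is a linear ordinary differential equation with a flat solution. Since $\Pi$ is self-adjoint on $L^2$ and a contraction on $H^1$, the proof of \eqref{lin} applies uniformly in $L$.

Apply it to $\partial_t^nw$. The commutators are bounded by $C\sum_{l<n}\|\partial_t^lw\|_{H^1}$. By the equation and interpolation, this is at most $C(1+\sum_{l\le n}\|\partial_t^lw\|)$. Gronwall's inequality then bounds all time derivatives, first in $L^2$ and then in $H^2$, uniformly in $L$. A weak limit as $L\to\infty$ solves the problem, and the equation supplies the higher $x$-derivatives. \done

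\begin{prop}\label{local}
For compatible $u_0$, the problem \eqref{eq}, \eqref{bc} has a unique solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|u(t)\|_{H^2}$ is unbounded.
\end{prop}

Proof: The equation is $u_t=iu_{xx}+A(u)u_x$, where $A(u)w=-\gamma(|u|^2w+2\re(u^*w)u)$ is symmetric. For the difference $w$ of two solutions we have $\|F\|\le C\|w\|$ and $|b|\le C|w^0|$. So \eqref{lin} gives
\begin{equation}\label{lip}
\sup_{t\le T}\|w(t)\|\le C\|w(\cdot,0)\|,
\end{equation}
where $C$ depends only on $T$, $B$ and the $L^\infty_tH^2$ norms. This proves uniqueness.

For existence we use Tonelli's delay approximation. For $0\le\tau\le1$ set $\tilde u(t)=a(t)+(u-a)(t-\tau)$, with $u-a=0$ at negative times. Consider
\begin{equation}\label{delay}
u_t=iu_{xx}+A(\tilde u)u_x,\qquad u_x(0,t)=B(t,\tilde u(0,t)).
\end{equation}
If $\tau>0$, apply Lemma \ref{linear} to $u-a$ on $[0,\tau]$, $[0,2\tau]$, and so on. This gives a solution in $C^\infty_tH^\infty$ with $u-a$ flat.

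\emph{Higher derivatives.} Suppose that $\|u\|_{H^2}\le K$ on a bounded time interval starting at $0$. We claim that all derivatives of $u$ are bounded there in $L^2$, uniformly in $\tau\ge0$. Let $\mathcal N_n(t)=1+\sup_{t'\le t}\|\partial_t^nu(t')\|$. The equation bounds $\mathcal N_1$. Let $n\ge2$, and suppose $\mathcal N_1,\dots,\mathcal N_{n-1}$ are bounded. Differentiating \eqref{delay} in $t$ and solving for the second $x$-derivative, we get successively
\[
\|\partial_t^lu\|_{H^2}\le C\quad(l\le n-2),\qquad \|\partial_t^{n-1}u\|_{H^2}\le C\mathcal N_n.
\]
The same bounds hold for $\tilde u$. Hence $w=\partial_t^nu$ solves the problem of Lemma \ref{linear} with
\[
\|F\|\le C\mathcal N_n,\qquad |b|\le C|\partial_t^n\tilde u(0,t)|+C\mathcal N_n.
\]
Indeed, for $n\ge3$ at most one factor in each product carries $n-1$ or more time derivatives. For $n=2$ we also use $\|u_t\|_{H^1}^2\le C\|u_t\|\|u_t\|_{H^2}\le C\mathcal N_2$. Moreover $\int_0^t|\partial_t^n\tilde u(0,\cdot)|^2\le2\int_0^t|w^0|^2+C$. So \eqref{lin} with small $\delta$ and Gronwall's inequality bound $\mathcal N_n$. The equation then bounds the $x$-derivatives.

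\emph{A common time interval.} While $\|u\|_{H^2}\le K$ and $t\le1$, the same argument with $n=1$ gives $\|u_t\|^2\le3\|a_t(\cdot,0)\|^2+C_Kt$. Interpolation gives $\|u-u_0\|_{H^1}^2\le C_Kt$. If $C_Kt\le1$, then \eqref{delay} yields $\|u\|_{H^2}\le C_1$, with $C_1$ independent of $K$ and $\tau$. Take $K=2C_1$. By continuity the bound holds on an interval independent of $\tau$. By the Arzel\`a-Ascoli theorem, a sequence with $\tau\to0$ converges locally, with all derivatives, to a solution in $C^\infty_tH^\infty$.

\emph{Decay.} For $k\ge1$ let $\varphi=(x/(1+\ep x))^k$, which vanishes at $x=0$. Uniformly in $\ep>0$,
\[
\frac d{dt}\|\varphi\partial_x^nu\|^2\le C\sum_{l\le n}\|\varphi\partial_x^lu\|^2+C\sum_{l\le n+1}\|x^{k-1}\partial_x^lu\|^2.
\]
Induction on $k$ shows that $u$ is bounded in $\mathcal S$. By the equation it is then smooth with values in $\mathcal S$.

\emph{Continuation.} Suppose $T_*<\infty$ and the $H^2$ norm stays bounded. The estimates with $\tau=0$ extend $u$ smoothly to $t=T_*$. The value $u(T_*)$ is compatible, so the solution continues, a contradiction. \done

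\subsection{The a priori estimate}

Let $\chi=0$ if $Q=0$ and $h\equiv0$, and let $\chi=1$ otherwise. Put $G(t)=\chi+|u(0,t)|$.

\begin{prop}\label{apriori}
Let $\gamma=-1$, and let $u$ solve \eqref{eq}, \eqref{bc} on $[0,T]$ with $\sup_t\|u\|^2\le m$ and $\int_0^TG^4dt\le m$. Then
\[
\sup_{t\le T}\|u_{xx}(t)\|\le C(\chi+\|u_0''\|),
\]
where $C$ depends only on $m$, $N$, $\sigma$, $Q$ and $\|h\|_{C^1[0,T]}$.
\end{prop}

Proof: Below, $C$ depends only on these quantities, and $C_\ep$ also on a small number $\ep$ to be fixed. Split $[0,T]$ into at most $1+m\ep^{-4}$ intervals on which $\int G^4\le\ep^4$. Let $[t_0,t_1]$ be one of them. Take any $K_0>\chi+\|u_{xx}(t_0)\|^{1/2}$, and let $K$ be the larger of $K_0$ and $\sup_{[t_0,t_1]}\|u_{xx}\|^{1/2}$. It suffices to prove $K\le C_\ep K_0$. By interpolation,
\begin{equation}\label{GN}
\|\partial_x^ku\|\le CK^k\quad(k\le2),\qquad \|\partial_x^ku\|_\infty\le CK^{k+1/2}\quad(k\le1).
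\end{equation}
At time $t_0$ these bounds hold with $K_0$ in place of $K$.

\emph{Step 1: the amplitude.} We use Proposition \ref{key} at a scale that carries little mass. The idea of combining such a scale with a winding number of the spectral function comes from the work on the line \cite{BP,HKV}.

Fix $t\in(t_0,t_1]$ and let $\kappa_l=\ep^{-2-4l}K_0$. The sets
\[
\{x:\ \ep^2\kappa_l<|u(x,t)|^2\le\ep^{-2}\kappa_l\}
\]
are disjoint. So one of them, with $0\le l\le m\ep^{-2}$, carries mass at most $\ep^2$. For this $\kappa=\kappa_l$ consider
\[
u^\kappa(x,t')=\kappa^{-1/2}u(x/\kappa,t'/\kappa^2),\qquad \kappa^2t_0\le t'\le\kappa^2t.
\]
This function solves \eqref{eq}. The scaling preserves the mass and the two boundary norms in \eqref{small}. These norms are $O(\ep)$, because $|f(0,\cdot)|\le CG^3$. At the initial time,
\[
\|u^\kappa\|_\infty^2+\|u^\kappa_x\|\le CK_0/\kappa\le C\ep^2.
\]
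At the final time, split a unit interval into the sets where $|u^\kappa|\le\ep$, where $\ep<|u^\kappa|\le\ep^{-1}$, and where $|u^\kappa|>\ep^{-1}$. This gives $[u^\kappa]\le\ep+\ep+m\ep$.

Thus \eqref{small} holds with $C\ep$ in place of $\ep$. By \eqref{height}, the function $\varphi=(|u(t)|-2\sqrt\kappa)_+$ satisfies $\|\varphi\|\le C\ep$. Hence $\|\varphi\|_\infty^2\le2\|\varphi\|\|u_x\|\le C\ep K$, and
\[
\|u(t)\|_\infty^2+G(t)^2\le C\ep K+C_\ep K_0.
\]
If $\ep K\le C_\ep K_0$, we are done. Otherwise
\begin{equation}\label{amp}
\|u\|_\infty^2+G^2\le C\ep K\qquad\text{on }[t_0,t_1].
\end{equation}

\emph{Step 2: the boundary fluxes.} Put $X=|u_{xx}(0,t)|$. At $x=0$, the boundary condition and the equation give
\[
|u_x|\le CG^3,\qquad |u_t|\le X+CG^5,\qquad |u_{xt}|\le C(G^2|u_t|+G^7).
\]
Since $iu_{xxx}=u_{xt}-(|u|^2u)_{xx}$, we also have $|u_{xxx}|\le C(G^2X+G^7)$ there. Counting weights in Lemma \ref{laws}, we obtain at $x=0$
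\[
j_3\ge X^2-C(G^5X+G^{10})\ge\tfrac12X^2-CG^{10},\qquad |j_4|\le C(G^2X^2+G^{12}).
\]

In each monomial of $e_3$ or $e_4$, estimate the two factors of highest order in $L^2$ and the others in $L^\infty$. In every term of $e_4$ except $|u_{xx}|^2$, one of the latter factors is undifferentiated. So \eqref{GN} and \eqref{amp} give
\[
\Big|\int e_3\,dx\Big|\le CK^3,\qquad \Big|\int e_4\,dx-\|u_{xx}\|^2\Big|\le C\ep^{1/2}K^4.
\]
Now integrate $\frac d{dt}\int e_n\,dx=j_n|_{x=0}$ in time. For $n=3$ we get
\[
\int_{t_0}^{t_1}X^2dt\le CK^3+C\sup G^6\int_{t_0}^{t_1}G^4dt\le CK^3.
\]
With \eqref{amp}, it follows that $\int_{t_0}^{t_1}|j_4|\,dt\le C\ep K^4$. The case $n=4$ therefore gives
\[
K^4\le K_0^4+C\ep^{1/2}K^4.
\]
Fix $\ep$ so small that Step 1 applies and $C\ep^{1/2}\le1/2$. Then $K\le2K_0$. \done

\subsection{The global solution}

\begin{thm}\label{global}
Let $\gamma=-1$ and $N\ge1$, and let $u$ be the maximal solution of \eqref{eq}, \eqref{bc} with compatible $u_0\in\mathcal S$.

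(1) If $\im\sigma<3/4$, then $T_*=\infty$. The norm $\sup_{t\le T}\|u(t)\|_{H^2}$ is bounded in terms of $T$, $B$ and $\|u_0\|_{H^2}$. If also $Q=0$ and $h\equiv0$, then
\[
\sup_{t\ge0}\|u_{xx}(t)\|\le C(N,\sigma,\|u_0\|)\,\|u_0''\|.
\]

(2) For any $\sigma$, if $T_*<\infty$, then $\int_0^{T_*}|u(0,t)|^4dt=\infty$.

(3) If $\sigma=3i/4$, $Q=0$ and $h\equiv0$, then $T_*<\infty$ for some $u_0\in C_c^\infty(0,\infty)$.
\end{thm}

Proof: With $g=u(0,\cdot)$, the identity \eqref{mass} reads
\[
\frac d{dt}\|u\|^2=-\Big(\frac32-2\im\sigma\Big)|g|^4+2\im\big(g^*(Qg+h)\big).
\]
If $\im\sigma<3/4$, the right side is at most $-c|g|^4+C\chi$ on bounded time intervals, with $c>0$. This bounds both $\|u\|^2$ and $\int_0^TG^4$, and the bounds do not depend on $T$ when $\chi=0$. Propositions \ref{local} and \ref{apriori} give (1).

For any $\sigma$, the same identity bounds the mass if $T_*<\infty$ and $g\in L^4(0,T_*)$. The two propositions then give (2).

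Part (3) is the virial argument of \cite{W,T}, which we include for completeness. By uniqueness we may take all components but one to be zero. Put
\begin{gather*}
\rho=|u|^2,\qquad \mathcal Du=u_x-\tfrac{3i}4\rho u,\qquad j=2\im(\bar u\,\mathcal Du),\\
p=\tfrac12j+\tfrac14\rho^2,\qquad e=|\mathcal Du|^2-\tfrac1{16}\rho^3.
\end{gather*}
The scalar equation gives
\[
\rho_t=-j_x,\qquad p_t=\big(\tfrac12\rho_{xx}-2e\big)_x,\qquad e_t=\big(2\re(\bar u_t\,\mathcal Du)+\tfrac12j^2\big)_x.
\]
At $x=0$ we have $\mathcal Du=0$, and so $j=\rho_x=0$. Hence $E=\int e\,dx$ is constant, and
\[
\frac d{dt}\int xp\,dx=2E,\qquad \frac d{dt}\int x^2\rho\,dx=2\int xj\,dx\le4\int xp\,dx.
\]
If $E<0$ and the solution were global, $\int x^2\rho\,dx$ would become negative. Take a real nonzero $\varphi\in C_c^\infty(0,\infty)$ and $u_0=c\varphi\exp\big(\frac{3i}4c^2\int_0^x\varphi^2\big)$. Then $E=c^2\|\varphi'\|^2-\frac{c^6}{16}\int\varphi^6$, which is negative for large $c$. \done

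\begin{cor}
Let $\gamma=-1$ and $\im\sigma<3/4$. For every $u_0\in H^2$ with $u_0'(0)=B(0,u_0(0))$ there is a unique solution in $L^\infty_{loc}([0,\infty);H^2)\cap W^{1,\infty}_{loc}([0,\infty);L^2)$. It obeys the bounds of Theorem \ref{global}(1) and the stability estimate \eqref{lip}.
\end{cor}

Proof: Approximate $u_0$ in $H^2$ by Schwartz functions with the same value and first derivative at $0$. The remaining corner conditions prescribe derivatives of order at least three. They can be met by adding a Borel sum $\sum_{k\ge3}c_kx^k\varphi(x/\delta_k)$, with a cutoff $\varphi$, of arbitrarily small $H^2$ norm. The corresponding solutions are bounded in $L^\infty([0,T];H^2)$ by Theorem \ref{global}. By \eqref{lip} and interpolation they converge in $C([0,T];H^s)$ for all $s<2$. The limit solves \eqref{eq}, \eqref{bc}, and \eqref{lip} gives uniqueness. \done

\begin{rem}
For $N=1$, $\sigma=i/2$ and $h\equiv0$, the function $v=u\exp(\frac i2\int_x^\infty|u|^2)$ solves the Chen-Lee-Liu equation $iv_t+v_{xx}=i|v|^2v_x$ with $v_x=Qv$ at $x=0$. This problem was set aside in \cite{T} because its energy is not conserved. By Theorem \ref{global} its solutions are global.
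\end{rem}

\begin{rem}
Each of the maps $u\mapsto\bar u(x,T-t)$ and $u\mapsto u(-x,t)$ reverses the sign of $\gamma$. For $\gamma=1$, the Neumann and Robin problems are therefore globally solvable on $x<0$. They are also solvable on $\{x>0,\ 0<t<T\}$, for any $T$, when the data are given at $t=T$. We do not settle forward global existence on $x>0$ for $\gamma=1$.
\end{rem}

\section{The Riemann-Hilbert problem}

Let $\gamma=\pm1$, and let $u$ be a solution on $[0,T]$. We follow the construction of \cite{L1,HXZ}. The zeros of the spectral functions are enclosed in a large circle, a device due to Zhou \cite{Z} and used for the DNLS equation on the line in \cite{JLPS}.

Put $\Lambda=\diag(0,I_N)$ and $\theta=zx+iz^2t$, and write $\psi=\mu e^{\theta\Lambda}$. Then
\begin{equation}\label{mu}
\mu_x=U\mu-z\mu\Lambda,\qquad \mu_t=V\mu-iz^2\mu\Lambda.
\end{equation}
Define the unitary block diagonal matrix $P_0(x,t)$ by
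\begin{equation}\label{P0}
\partial_xP_0=\tfrac{i\gamma}2\diag(|u|^2,-uu^*)P_0,\qquad P_0(\infty,t)=I.
\end{equation}
Let $\mu_0,\dots,\mu_3$ be the solutions of \eqref{mu} with
\[
\mu_0(0,0)=I,\quad \mu_1(0,T)=P_0(0,T),\quad \mu_2(0,0)=P_0(0,0),\quad \mu_3(\infty,t)=I.
\]
Write $[\mu]_1$ for the first column and $[\mu]_2$ for the last $N$ columns. The functions $\mu_0,\mu_1,\mu_2$ are entire in $\lambda$. Volterra equations define $[\mu_3]_1$ for $\re z\ge0$ and $[\mu_3]_2$ for $\re z\le0$. These columns are continuous there and analytic in the interior.

Let $D_0=\{|\lambda|<R\}$. Let $D_1,D_2,D_3,D_4$ be the parts of $\{|\lambda|>R\}$ where $z$ lies in the first, fourth, third and second open quadrant, respectively. On $\bar D_n$ define $M_n$ by $M_0=\mu_0$ and
\begin{gather*}
M_1=([\mu_3]_1,[\mu_1]_2),\qquad M_2=([\mu_3]_1,[\mu_2]_2),\\
M_3=([\mu_2]_1,[\mu_3]_2),\qquad M_4=([\mu_1]_1,[\mu_3]_2).
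\end{gather*}

\begin{lem}\label{asym}
For $n=1,\dots,4$ we have $M_n=P_0+O(1/\lambda)$ as $\lambda\to\infty$ in $\bar D_n$, uniformly in $(x,t)$.
\end{lem}

Proof: The map $[\Lambda,\cdot]$ is invertible on off-diagonal blocks. So we can determine recursively a formal series $\mathcal Y=I+\sum_{k\ge1}\mathcal Y_k\lambda^{-k}$, whose coefficients $\mathcal Y_k$ are off-diagonal differential polynomials, such that $\tilde U=\mathcal Y^{-1}(U\mathcal Y-\mathcal Y_x)$ is block diagonal. The first step gives $(\mathcal Y_1)_{21}=iu/2$, $(\mathcal Y_1)_{12}=-i\gamma u^*/2$ and
\[
\tilde U=z\Lambda+\tfrac{i\gamma}2\diag(|u|^2,-uu^*)+O(1/\lambda).
\]
The series $\tilde V=\mathcal Y^{-1}(V\mathcal Y-\mathcal Y_t)$ satisfies $\tilde V_x=\tilde U_t+[\tilde U,\tilde V]$. Comparing highest powers in the off-diagonal part shows that $\tilde V$ is block diagonal. Also $\tilde V-iz^2\Lambda$ has no positive powers of $\lambda$. Otherwise its leading coefficient would solve a homogeneous linear equation in $x$ with integrable coefficients and vanish at infinity.

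Solve $\mathcal Z_x=(\tilde U-z\Lambda)\mathcal Z$, $\mathcal Z(\infty,t)=I$, in powers of $1/\lambda$. Then $\mathcal Z_t-(\tilde V-iz^2\Lambda)\mathcal Z$ solves the same equation and vanishes at infinity, so it is zero. Thus $\mathcal Y\mathcal Z=P_0+O(1/\lambda)$ is a formal solution of \eqref{mu}.

Let $P$ be its truncation after $\lambda^{-4}$. For large $\lambda$, $\nu=P^{-1}\mu_k$ ($k=1,2,3$) satisfies
\[
\nu_x=z[\Lambda,\nu]+\Delta_1\nu,\qquad \nu_t=iz^2[\Lambda,\nu]+\Delta_2\nu,
\]
where $|\Delta_1|+|\Delta_2|\le C|\lambda|^{-1}(1+x)^{-2}$. At the base point, $\nu=I+O(1/\lambda)$. For $k=1,2$ integrate along the $t$-axis and then horizontally, and for $k=3$ integrate horizontally. In the columns that form $M_n$, all exponentials have modulus at most one on $\bar D_n$. Gronwall's inequality completes the proof. \done

\begin{rem}
By \eqref{P0}, $P_0\not\equiv I$ unless $u\equiv0$. The normalization $M_n=I+O(1/\lambda)$ stated in \cite[Proposition 2.1]{HXZ} therefore needs a correcting factor of this kind. For $N=1$ the factor appears in \cite{L1}.
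\end{rem}

Set $S_n(\lambda)=M_n(0,0,\lambda)$, so that $S_0=I$. By Lemma \ref{asym} we can fix $R$ such that every $S_n$ is invertible on $\bar D_n$. Both $P_0(0,0)$ and $\mu_3(0,0,\lambda)$ are computed from $u_0$. The $t$-equation at $x=0$ gives $\mu_1(0,0,\lambda)$ up to a constant block diagonal factor. That factor is fixed by $\mu_1(0,0,\lambda)\to P_0(0,0)$ as $\lambda\to+\infty$. The $t$-equation contains the Dirichlet value $u(0,t)$. By Section 3 this value is determined by $u_0$ and $B$, although we have no closed formula for it.

\begin{thm}\label{RH}
Let $u_0\in\mathcal S$ be compatible and let $0<T<T_*$. If $\gamma=-1$ and $\im\sigma<3/4$, every $T>0$ is allowed. For each $x\ge0$ and $0\le t\le T$ there is exactly one $(N+1)\times(N+1)$ matrix function $M(x,t,\lambda)$ with the following properties.

(1) $M$ is analytic in each $D_n$, $n=0,\dots,4$, and extends continuously to $\bar D_n$.

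(2) On $\bar D_k\cap\bar D_n$ its boundary values satisfy
\[
M|_{D_n}=M|_{D_k}\,J_{k,n},\qquad J_{k,n}=e^{\theta\Lambda}S_k^{-1}S_ne^{-\theta\Lambda}.
\]

(3) $M=I+O(1/\lambda)$ as $\lambda\to\infty$.

\noindent The unique solution of \eqref{eq}, \eqref{bc} is
\begin{equation}\label{rec}
u(x,t)=\partial_x\big(M^{-1}\partial_\lambda M\big)_{21}\Big|_{\lambda=0},
\end{equation}
where the index $21$ denotes the lower left $N\times1$ block.
\end{thm}

Proof: Proposition \ref{local} and Theorem \ref{global} provide the solution on $[0,T]$. Let $\Phi=\mu_0e^{\theta\Lambda}$, the fundamental solution of the Lax pair with $\Phi(0,0,\lambda)=I$. Then $M_n=\Phi S_ne^{-\theta\Lambda}$. Define $M=P_0^{-1}M_n$ on $D_n$. This function is invertible and satisfies (1) and (2). It satisfies (3) by Lemma \ref{asym}.

If $\tilde M$ is another solution, then $\tilde MM^{-1}$ has no jumps. It is therefore entire, and it equals $I$ by Liouville's theorem.

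At $\lambda=0$ we have $U=V=0$, so $\Phi=I$. Since $\theta=O(\lambda^2)$, it follows that $M^{-1}\partial_\lambda M=\partial_\lambda\Phi$ at $\lambda=0$. Differentiating $\Phi_x=U\Phi$ in $\lambda$ at this point gives \eqref{rec}. \done

\end{document}
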